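\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\text{BR}}
\newcommand{\eV}{\text{eV}}
\newcommand{\meV}{\text{meV}}

\begin{document}

\title{\boldmath Determination of the leptonic decays of $H^\pm$, the lightest neutrino mass and $\theta_{23}$ from electron and muon spectra in models with neutrinophilic charged scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Higgs Triplet Model and the neutrinophilic Two-Higgs-Doublet Model the branching ratios of $H^\pm\to\ell^\pm\nu$ are fixed by the neutrino masses and mixings. The ratio $\BR(H^\pm\to e^\pm\nu)/\BR(H^\pm\to\mu^\pm\nu)$ has been proposed as a probe of these parameters. It cannot separate the lightest neutrino mass $m_0$ from $\theta_{23}$, and leptonic $\tau$ decays can raise its apparent value by a factor of three. We derive a sum rule for the $ee$, $e\mu$ and $\mu\mu$ events from $H^+H^-$ production which removes both problems. It holds for any mass of $H^\pm$ and any production spectrum, it remains valid after cuts on $p_T$, $m_{\ell\ell}$ and $M_{T2}$, and the $WW$ and $t\bar t$ backgrounds cancel in it. We prove that it determines all three branching ratios uniquely, without identifying any $\tau$ lepton. The mass ordering, $m_0$ and $\sin^2\theta_{23}$ then follow in closed form, the last with an ambiguity of $\pm0.002$ from the CP-violating phase. The results are obtained for tree-level decays and collinear $\tau$ decay products.
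\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson observed at the CERN Large Hadron Collider (LHC) need not be the source of neutrino mass. Neutrinos could instead couple to a second scalar multiplet with a very small vacuum expectation value (vev). The Higgs Triplet Model (HTM)~\cite{HTM} does this for Majorana neutrinos, and the neutrinophilic Two-Higgs-Doublet Model ($\nu$2HDM)~\cite{DL1} does it for Dirac neutrinos. Each contains a charged scalar $H^\pm$ whose branching ratios (BRs) into $e\nu$, $\mu\nu$ and $\tau\nu$ are predicted by the neutrino mass matrix, independently of any Majorana phases.

These BRs were calculated in Refs.~\cite{Perez,DL1}. The signal $H^+H^-\to\ell^+\ell'^-+p_T^{\rm miss}$ with $\ell,\ell'=e,\mu$ was simulated in Ref.~\cite{DL2}, without the contribution of $H^\pm\to\tau^\pm\nu$. Akeroyd, Moretti and Sugiyama~\cite{AMS} isolated the dependence of the BRs on $\theta_{13}$ and $\theta_{23}$. They proposed measuring the ratio of the $e\nu$ and $\mu\nu$ modes, in which the production cross section cancels, to obtain information on the mass ordering, the lightest neutrino mass $m_0$ and the octant of $\theta_{23}$.

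Later work on the HTM has studied such collider probes numerically~\cite{Mandal}, and has included $\tau$ decays through a simulation of each channel in order to set mass limits~\cite{Ghosh}. An electron-to-muon ratio has also been proposed for long-lived mediators of neutrino mass~\cite{Wang}. For a generic charged scalar, Ref.~\cite{Closing} concludes that measuring the three BRs will require searches in as many flavour combinations as possible.

In this work we show that the electron and muon channels are sufficient, and that no model of the production is needed. The events which Ref.~\cite{AMS} would use to measure one ratio determine all three BRs, and hence $m_0$ and $\theta_{23}$ separately. The information is carried by the leptons from $\tau$ decay, which bias the ratio if they are ignored.

Several known ideas enter. The $\tau$ contribution is a convolution, and we eliminate the unknown production spectrum by the cross-relation argument of blind channel identification~\cite{Xu}. The cancellation of backgrounds extends flavour subtraction~\cite{Hinchliffe} and the $e$--$\mu$ symmetry method~\cite{Bressler}. Production-independent weights for lepton spectra were introduced for mass measurements in Ref.~\cite{Kawabata}. Prompt leptons have been separated from $\tau$ decay products in $W$ decays by fitting simulated spectra~\cite{CMSW}. To our knowledge the sum rule and the uniqueness result below are new.

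The paper is arranged as follows. Section~II recalls the two models and expresses the neutrino parameters in terms of the BRs. Section~III contains the sum rule, the proof of uniqueness and the statistical precision. We conclude in section~IV.

\section{The Higgs Triplet Model and Neutrinophilic 2HDM}

\subsection{HTM}

The triplet $\Delta$ couples to the lepton doublets through
\begin{equation}
{\cal L}=-h_{\ell\ell'}L_\ell^TCi\sigma_2\Delta L_{\ell'}+\text{h.c.},
\end{equation}
and its vev gives the Majorana mass matrix $m=\sqrt2\,h\,v_\Delta$. After summing over neutrinos one has~\cite{Perez}
\begin{equation}
\Gamma(H^\pm\to\ell^\pm\nu)=\frac{m_{H^\pm}}{16\pi v_\Delta^2}\,(m^\dagger m)_{\ell\ell}.
\end{equation}
We take $v_\Delta\ll0.1$~MeV and assume that decays to other scalars are closed, so that the leptonic modes saturate the width.

\subsection{$\nu$2HDM}

Here a second doublet with vev $v_\nu$ couples the lepton doublets to right-handed neutrinos, giving the Dirac mass matrix $m=y_\nu v_\nu/\sqrt2$. The partial widths are~\cite{DL1}
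\begin{equation}
\Gamma(H^\pm\to\ell^\pm\nu)=\frac{m_{H^\pm}}{8\pi v_\nu^2}\,(m^\dagger m)_{\ell\ell}.
\end{equation}
Under the same assumptions both models give
\begin{equation}
B_\ell\equiv\BR(H^\pm\to\ell^\pm\nu)=\frac1S\sum_i|U_{\ell i}|^2m_i^2,
\qquad S=\sum_im_i^2,
\label{eq:B}
\end{equation}
where $U$ is the lepton mixing matrix in the standard parametrisation. In both models the $\tau^-$ from $H^-$ is left-handed, as it is in $W^-$ decay.

\subsection{Neutrino oscillation parameters}

We use the NuFit~7.0 best fits (variant ATM-IC23)~\cite{NuFit}. For normal ordering (NO), with inverted ordering (IO) in brackets, they are
\begin{align}
s_{12}^2&=0.3039\ [0.3034], & \Delta m^2_{21}&=7.451\ [7.438]\times10^{-5}\,\eV^2,\nonumber\\
s_{13}^2&=0.02240\ [0.02245], & \Delta m^2_{31}&=2.514\ [-2.452]\times10^{-3}\,\eV^2.
\end{align}
The $3\sigma$ range for NO, $0.441<s_{23}^2<0.581$, still covers both octants.

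It is elementary to invert eq.~\eqref{eq:B}. Insert $m_i^2=m_1^2+\Delta m^2_{i1}$, and use unitarity together with
\begin{align*}
|U_{\mu3}|^2-|U_{\tau3}|^2&=-c_{13}^2\cos2\theta_{23},\\
|U_{\mu2}|^2-|U_{\tau2}|^2&=(c_{12}^2-s_{12}^2s_{13}^2)\cos2\theta_{23}
-s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
\end{align*}
This gives
\begin{equation}
S(1-3B_e)=C,\qquad
S(B_\mu-B_\tau)=-A\cos2\theta_{23}-D\sin2\theta_{23}\cos\delta,
\label{eq:lin}
\end{equation}
where
\begin{align}
C&=(1-3s_{13}^2)\Delta m^2_{31}+(1-3s_{12}^2c_{13}^2)\Delta m^2_{21},\nonumber\\
A&=c_{13}^2\Delta m^2_{31}-(c_{12}^2-s_{12}^2s_{13}^2)\Delta m^2_{21},\qquad
D=s_{13}\sin2\theta_{12}\,\Delta m^2_{21}.
\end{align}
Since $C$ has the sign of $\Delta m^2_{31}$, the ordering is normal if $B_e<1/3$ and inverted if $B_e>1/3$. The remaining unknowns are
\begin{align}
m_0^2&=\frac13\left(\frac{C}{1-3B_e}-S_0\right),
\label{eq:m0}\\
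s_{23}^2&=\frac12+\frac{C}{2A}\,\frac{B_\mu-B_\tau}{1-3B_e}
+\frac{D}{2A}\sin2\theta_{23}\cos\delta,
\label{eq:s23}
\end{align}
where $S_0$ is the value of $S$ at $m_0=0$. Numerically $C/2A=0.489\ [0.465]$, and the last term of eq.~\eqref{eq:s23} is at most $|D/2A|\simeq0.0021$ in magnitude. At $m_0=0$ one has $B_e=3.03\%\ [48.6\%]$, and $B_e$ approaches $1/3$ monotonically as $m_0$ grows.

Two independent BRs are needed in eqs.~\eqref{eq:m0} and \eqref{eq:s23}. The ratio $B_e/B_\mu$ alone only selects a curve in the plane of $m_0$ and $s_{23}^2$. For NO and $\cos\delta=0$, for instance, the points $(m_0,s_{23}^2)=(0,\,0.44)$ and $(5.1\,\meV,\,0.58)$ both give $B_e/B_\mu=0.071$.

\section{BR$(H^\pm\to\ell^\pm\nu)$ from electron and muon spectra}

We treat the decays at tree level, with a narrow $H^\pm$, and we neglect $m_\tau$ in comparison with $m_{H^\pm}$, $m_W$ and the lepton momenta. Observed distributions are understood to be corrected for lepton efficiency and resolution. The production process, including any QCD radiation, is arbitrary.

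\subsection{Leptons from $\tau$ decay}

A fast $\tau$ with momentum $p$ yields a lepton $\ell=e,\mu$ with momentum $xp$, with probability $k_\ell(x)\,dx$. Let $b=0.178$ be the BR of $\tau\to e\nu\bar\nu$, and put $r=m_\ell^2/m_\tau^2$, with $m_e=0$.

In units $m_\tau=1$ the $V-A$ rate, integrated over the neutrinos, is proportional to $q^2(n\cdot p_\ell)+2(n\cdot q)(p_\ell\cdot q)$. Here $q=p_\tau-p_\ell$, and for a left-handed $\tau$ the rest-frame vector $n=(1,\hat n)$ points along the direction of flight. One has $n\cdot p_\ell=1+r-x-q^2$, $n\cdot q=x-r+q^2$ and $2p_\ell\cdot q=1-r-q^2$. The phase space is flat in $x$ and $q^2$, with $0<q^2<(1-x)(1-r/x)$. Integration over $q^2$ gives, for $r<x<1$,
\begin{equation}
k_\ell(x)=b\,(1-x)\Big(1-\frac rx\Big)^2
\left[\frac43(1+x+x^2)+\frac{2r}{3x}(4-5x-5x^2)\right].
\label{eq:k}
\end{equation}
For $r=0$ this is the known spectrum $\frac43b(1-x^3)$~\cite{BHM}. The rational functions $k_e$ and $k_\mu$ are not proportional, because only $k_\mu$ has a pole at $x=0$.

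We describe a dilepton event by $(p_1,p_2,X)$. Here $p_1$ and $p_2$ are the momenta of the negative and positive leptons, and $X$ denotes all other visible particles. Let $\Omega$ be the region selected by the cuts, which include a $p_T$ threshold for each lepton. We require that
\begin{equation}
(x_1p_1,x_2p_2,X)\in\Omega\ \text{ with }\ 0<x_1,x_2\le1
\quad\Longrightarrow\quad(p_1,p_2,X)\in\Omega .
\label{eq:U}
\end{equation}
This clearly holds for angular cuts, jet vetoes, and lower cuts on $p_T$ and $m_{\ell\ell}$.

It also holds for a lower cut on $M_{T2}$~\cite{MT2}, with any recoil. When a transverse lepton momentum $\mathbf p$ is replaced by $x\mathbf p$, the missing momentum gains $(1-x)\mathbf p$. Add this to the trial momentum $\mathbf q$ paired with that lepton. With $m_T^2(\mathbf p,\mathbf q)=2(|\mathbf p||\mathbf q|-\mathbf p\cdot\mathbf q)$, the triangle inequality gives
\begin{equation}
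m_T^2\big(x\mathbf p,\ \mathbf q+(1-x)\mathbf p\big)\le x\,m_T^2(\mathbf p,\mathbf q).
\end{equation}
Hence $M_{T2}$ cannot increase when a lepton is made softer.

By a weight $w$ we mean a bounded function of the event which vanishes outside $\Omega$. Any further cut, such as one on $p_T^{\rm miss}$, can be included in $w$. We define
\begin{equation}
(K_\ell w)(p)=\int_0^1dx\,k_\ell(x)\,w(xp),\qquad
T_\ell=B_\ell+B_\tau K_\ell\qquad(\ell=e,\mu),
\end{equation}
and use a superscript $(1)$ or $(2)$ to show which lepton is rescaled. By eq.~\eqref{eq:U}, $K_\ell w$ is again a weight, so no event outside $\Omega$ will be needed. All these operators commute, since they are convolutions in $\ln x$.

Let $N_{\ell\ell'}[w]$ be the expected sum of $w$ over the $\ell^-\ell'^+$ events. The two scalars decay independently, and the momenta of the primary leptons have the same distribution $f$ for all flavours. Writing $f[w]=\int w\,df$, the signal is therefore
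\begin{equation}
N_{\ell\ell'}[w]=f\big[T_\ell^{(1)}T_{\ell'}^{(2)}w\big].
\label{eq:N}
\end{equation}
The luminosity, the cross section, the parton densities and $m_{H^\pm}$ enter only through $f$, which we treat as unknown.

\subsection{The ratio of electron and muon counts}

Set $m_\mu=0$ for this subsection, and count the flavours of one of the leptons in $\Omega$. Equation~\eqref{eq:N} gives
\begin{equation}
\frac{N_e}{N_\mu}=\frac{B_e+b\,\eta B_\tau}{B_\mu+b\,\eta B_\tau},
\label{eq:ratio}
\end{equation}
where $\eta\le1$ is the acceptance for a lepton from $\tau$ decay relative to that for a prompt lepton. If an event passes the cuts for $x>z$, it contributes to $\eta$ the amount
\begin{equation}
\gamma(z)=\frac43\int_z^1(1-x^3)\,dx=1-\frac43z+\frac13z^4 .
\end{equation}
For example, $\gamma(0.1)=0.87$ and $\gamma(0.5)=0.35$. Thus $\eta$ depends on $m_{H^\pm}$ and on the production spectrum, and these do not cancel in $N_e/N_\mu$.

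The effect is large. Take NO with $m_0=0$ and $B_\mu=B_\tau$, so that $B_e/B_\mu=0.063$. The counted ratio is $0.139$ for $\eta=1/2$ and $0.204$ for $\eta=1$. If read as $B_e/B_\mu$, these values would imply $m_0=11\,\meV$ and $15\,\meV$. For IO with $m_0=0$ and $\eta=1$, maximal mixing would be read as $s_{23}^2=0.46$.

\subsection{The sum rule}

Let $W_\ell=1+K_\ell$, and form from the data the combinations
\begin{equation}
Z_\ell[w]=N_{\mu\ell}\big[W_e^{(1)}w\big]-N_{e\ell}\big[W_\mu^{(1)}w\big].
\label{eq:Z}
\end{equation}
From them construct the vector
\begin{equation}
\vec a(w)=\Big(-Z_\mu[w],\ \ Z_e[w],\ \ Z_e\big[K_\mu^{(2)}w\big]-Z_\mu\big[K_e^{(2)}w\big]\Big).
\label{eq:a}
\end{equation}
Each component is a sum over observed events of a known function of the measured momenta. Write $\vec B=(B_e,B_\mu,B_\tau)$. Our main result has two parts.

\medskip\noindent
{\bf Sum rule.} {\it Suppose that the sample consists of the signal and of any backgrounds in which the negative lepton comes from a $W$ decay. Then, for every $f$ and every weight $w$,}
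\begin{equation}
\vec a(w)\cdot\vec B=0 .
\label{eq:sum}
\end{equation}

\noindent
{\bf Uniqueness.} {\it Suppose also that $f$ has bounded support, is nonzero on $\Omega$, and gives zero measure to the boundary of $\Omega$. Let $w_u$ be the indicator function of the part of $\Omega$ in which $t\equiv p_{T1}p_{T2}>u$. If $\vec B\ne(\frac13,\frac13,\frac13)$, there are two thresholds $u,u'$ for which $\vec a(w_u)\times\vec a(w_{u'})\neq0$. For any such pair}
\begin{equation}
\vec B\ \propto\ \vec a(w_u)\times\vec a(w_{u'}).
\label{eq:cross}
\end{equation}
{\it If $\vec B=(\frac13,\frac13,\frac13)$, then $\vec a(w)=0$ for every $w$.}

\medskip
The condition $\sum_\ell B_\ell=1$ fixes the normalisation in eq.~\eqref{eq:cross}. By eq.~\eqref{eq:lin}, the exceptional point does not occur in either model for finite $m_0$.

To derive the sum rule, consider the backgrounds first. A $W$ decays to the three flavours at equal rates, irrespective of the rest of the event, and its $\tau$ is left-handed. Its contribution therefore has the form $N_{\ell\ell'}[w]=g_{\ell'}[W_\ell^{(1)}w]$ for some measures $g_e$ and $g_\mu$. In eq.~\eqref{eq:Z} this gives $g_\ell[(W_\mu W_e-W_eW_\mu)^{(1)}w]=0$. So $WW$, $t\bar t$ and $tW$ cancel, whatever their rates and shapes.

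For the signal, eq.~\eqref{eq:N} gives $Z_\ell[w]=f[\Lambda^{(1)}T_\ell^{(2)}w]$, with
\begin{equation}
\Lambda=T_\mu W_e-T_eW_\mu=(B_\mu-B_e)+(B_\mu-B_\tau)K_e+(B_\tau-B_e)K_\mu .
\label{eq:Lambda}
\end{equation}
Now let $\vec B'$ be any vector, and put $T'_\ell=B'_\ell+B'_\tau K_\ell$. Then
\begin{equation}
\vec a(w)\cdot\vec B'=Z_e\big[T_\mu'^{(2)}w\big]-Z_\mu\big[T_e'^{(2)}w\big]
=f\big[\Lambda^{(1)}M^{(2)}w\big],
\label{eq:master}
\end{equation}
where $M=T_eT'_\mu-T_\mu T'_e$. The terms containing $K_eK_\mu$ cancel, which leaves
\begin{equation}
M=(B_eB'_\mu-B_\mu B'_e)+(B_\tau B'_\mu-B_\mu B'_\tau)K_e+(B_eB'_\tau-B_\tau B'_e)K_\mu .
\label{eq:M}
\end{equation}
This vanishes for $\vec B'=\vec B$, and eq.~\eqref{eq:sum} follows.

\subsection{Proof of uniqueness}

We need the following lemma. Let $t_{\max}$ be the upper endpoint of $t$ in $\Omega$ under $f$. Let $M_1$ and $M_2$ act on $p_1$ and $p_2$, each having the form $\alpha+\alpha_eK_e+\alpha_\mu K_\mu$ with coefficients that are not all zero. Then
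\begin{equation}
f[M_1M_2w_u]\neq0
\label{eq:lemma}
\end{equation}
for all $u<t_{\max}$ sufficiently close to $t_{\max}$.

To see this, note that $M_1M_2w_u$ vanishes outside $\Omega$. Inside $\Omega$ we have $t\le t_{\max}$, so only $x>z\equiv u/t_{\max}$ contributes, and the kernels may be restricted to $(z,1)$. Call a function monotone if it is non-negative and does not increase when either momentum is scaled down. By eq.~\eqref{eq:U}, $w_u$ is monotone. Convolution with a non-negative kernel preserves this property.

We split each operator as $M_i=P_i+E_i$, distinguishing two cases.
\begin{itemize}
\item If $\alpha\ne0$, normalise it to one and take $P_i=1$. Then $E_i$ has the kernel $\alpha_ek_e+\alpha_\mu k_\mu$. Let $|E_i|$ be the operator whose kernel is the absolute value of this. For monotone $v$ we have $|E_i|v\le\epsilon v$, where $\epsilon$ bounds the integral of that absolute value over $(z,1)$. We may take $\epsilon\to0$ as $z\to1$.
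\item If $\alpha=0$, the kernel is a nonzero rational function, since $k_e$ and $k_\mu$ are not proportional. It therefore has a fixed sign on $(z,1)$ when $z$ is close to one. Choose the overall sign to make it positive, and take $P_i=M_i$ and $E_i=0$.
\end{itemize}
In all cases, expanding the product gives
\begin{equation}
M_1M_2w_u\ \ge\ (1-2\epsilon-\epsilon^2)\,P_1P_2w_u .
\end{equation}
The function $P_1P_2w_u$ is non-negative. It is strictly positive at every interior point of $\Omega$ with $t>u$, and these points have positive measure under $f$. Taking $\epsilon<1/3$ proves eq.~\eqref{eq:lemma}.

Now suppose that the BRs are not all equal, so that the coefficients of $\Lambda$ in eq.~\eqref{eq:Lambda} are not all zero. Up to signs, the coefficients of $M$ in eq.~\eqref{eq:M} are the components of $\vec B\times\vec B'$. By eqs.~\eqref{eq:master} and \eqref{eq:lemma}, any $\vec B'$ orthogonal to all the vectors $\vec a(w_u)$ must be parallel to $\vec B$. These vectors therefore span the plane orthogonal to $\vec B$. Two of them are independent, and eq.~\eqref{eq:cross} follows. If the BRs are all equal, then $\Lambda=0$ and so $\vec a=0$. This completes the proof.

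\subsection{Consequences}

The result does not rely on the small difference between $k_e$ and $k_\mu$. For $m_\mu=0$ we have $K_e=K_\mu\equiv K$, and the sum rule becomes
\begin{equation}
\frac{Z_e[w]}{Z_\mu[w]-Z_e[w]}=\frac{B_e+b\,\hat\eta(w)B_\tau}{B_\mu-B_e},
\qquad
\hat\eta(w)=\frac{(Z_\mu-Z_e)[K^{(2)}w]}{b\,(Z_\mu-Z_e)[w]} .
\label{eq:line}
\end{equation}
The difference $(Z_\mu-Z_e)[w]=(B_\mu-B_e)^2f[(1+K)^{(1)}w]$ contains only prompt positive leptons. It thus measures the acceptance $\hat\eta$ that was unknown in eq.~\eqref{eq:ratio}.

As the cuts are varied, the left-hand side of eq.~\eqref{eq:line} traces a straight line in $\hat\eta$. Its intercept gives $B_e/B_\mu$, and its slope then gives $B_\tau/B_\mu$. Distinct points on the line always exist, because $0<\hat\eta(w_u)\le\gamma(u/t_{\max})$ and $\gamma(1)=0$. The only requirement is $B_e\ne B_\mu$. This holds for finite $m_0$, since $S(B_\mu-B_e)$ is dominated by $(s_{23}^2c_{13}^2-s_{13}^2)\Delta m^2_{31}$. A third signal region tests whether the points are collinear.

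If oscillation experiments have fixed $\theta_{23}$, $\delta$ and the ordering, one signal region is enough. Put $d_\ell=\Delta m^2_{21}|U_{\ell2}|^2+\Delta m^2_{31}|U_{\ell3}|^2$, so that $SB_\ell=m_1^2+d_\ell$. The sum rule then gives
\begin{equation}
m_1^2=-\frac{\vec a(w)\cdot\vec d}{\vec a(w)\cdot(1,1,1)} .
\end{equation}
By eq.~\eqref{eq:master} the denominator equals $-f[\Lambda^{(1)}\Lambda^{(2)}w]$. For $m_\mu=0$ it is strictly negative in any signal region that contains signal.

In the HTM one can also use $H^{\pm\pm}H^\mp$ production. The lepton from $H^\mp$ is identified by its charge, and the decay products of $H^{\pm\pm}$ are included in $X$. After background subtraction $N_\ell[w]=f[T_\ell w]$, and hence
\begin{equation}
N_e[T_\mu w]=N_\mu[T_ew].
\label{eq:single}
\end{equation}
Uniqueness follows from the lemma with $M_1=1$ and $t=p_T$. The BRs of $H^{\pm\pm}$, and with them the Majorana phases, are absorbed in $f$.

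There is no other linear relation between these two spectra that holds for arbitrary $f$. Indeed, $N_e[v_e]=N_\mu[v_\mu]$ for all $f$ implies $T_ev_e=T_\mu v_\mu$. Between the threshold and the kinematic limit $K_\mu$ is a Volterra operator with a bounded kernel, so $T_\mu$ is invertible when $B_\mu>0$. Setting $w=T_\mu^{-1}v_e$ gives $v_\mu=T_ew$, which is eq.~\eqref{eq:single}.

\subsection{Statistical precision}

The errors can be calculated analytically for an ideal sample of ${\cal N}$ decays of $H^\pm$, with full acceptance, no background and $m_\mu=0$. Let $y=\ln p$, where $p$ is the energy or the transverse momentum of a lepton. Denote by $V$ the variance of $y$ for primary leptons.

The yield of flavour $\ell$ per decay is $n_\ell=B_\ell+bB_\tau$, of which a fraction $\phi_\ell=bB_\tau/n_\ell$ comes from $\tau$ decay. From $\langle x^s\rangle=4/[(s+1)(s+4)]$, the mean of $\ln x$ is $-5/4$ and its variance is $17/16$. Therefore, for any production spectrum,
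\begin{equation}
R\equiv\frac{N_e}{N_\mu}=\frac{\phi_\mu}{\phi_e},\qquad
L\equiv\langle y\rangle_\mu-\langle y\rangle_e=\frac54(\phi_e-\phi_\mu).
\end{equation}
These are eq.~\eqref{eq:single} with $w=1$ and $w=y$. Their solution is
\begin{equation}
B_e:B_\mu:B_\tau=(R-\phi_\mu):(1-\phi_\mu):\frac{\phi_\mu}{b},
\qquad\phi_\mu=\frac{4LR}{5(1-R)} .
\label{eq:log}
\end{equation}

Let $I_\ell=1$ if a decay yields the lepton $\ell$, and $I_\ell=0$ otherwise. For large ${\cal N}$ the fluctuations of $\ln R$ and $L$ are the averages over decays of
\[
\frac{I_e}{n_e}-\frac{I_\mu}{n_\mu}
\qquad\text{and}\qquad
\frac{I_\mu(y-\langle y\rangle_\mu)}{n_\mu}-\frac{I_e(y-\langle y\rangle_e)}{n_e}.
\]
Both have zero mean at fixed primary momentum, so the two decays in an event are uncorrelated. Their product also has zero mean. Thus $\ln R$ and $L$ are uncorrelated, with
\begin{equation}
{\cal N}\sigma^2(\ln R)=\sum_{\ell=e,\mu}\frac1{n_\ell},\qquad
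{\cal N}\sigma^2(L)=\sum_{\ell=e,\mu}\frac{V+\frac{17}{16}\phi_\ell+\frac{25}{16}\phi_\ell(1-\phi_\ell)}{n_\ell}.
\end{equation}
At $B_\mu=B_\tau$, eqs.~\eqref{eq:s23} and \eqref{eq:log} then give
\begin{equation}
\sigma^2(s_{23}^2)=\left(\frac{C}{4A(1-R)}\right)^2
\left[\frac{\sigma^2(L)}{L^2}+\frac{\sigma^2(\ln R)}{(1-R)^2}\right].
\end{equation}

For NO with $m_0=0$ one has $n_e=0.117$, $n_\mu=0.571$, $R=0.204$ and $L=0.736$. Propagating the errors in the same way to $B_e$, we obtain
\begin{equation}
{\cal N}\sigma^2(s_{23}^2)\simeq3.3+1.8V,\qquad
{\cal N}\sigma^2(B_e)\simeq0.17(1+V).
\end{equation}
For pair production at a fixed collision energy, the primary lepton energy is uniformly distributed. If $\kappa$ is the ratio of its endpoints, then $V=1-\kappa\ln^2\kappa/(1-\kappa)^2\le1$ for every $m_{H^\pm}$. With $V=1$ and $10^4$ pairs we find $\sigma(s_{23}^2)\simeq0.016$ and $\sigma(m_0^2)\simeq(3.4\,\meV)^2$.

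For IO with $m_0=0$ the two spectra are more alike, with $L=-0.081$. One finds ${\cal N}\sigma^2(s_{23}^2)\simeq24+74V$, so about twenty times as many events are needed at $V=1$. In either case a heavy $H^\pm$ would call for a collider beyond the LHC.

These numbers are not a forecast for a real experiment. The $W$ backgrounds cancel in the mean but add to the statistical error. Backgrounds such as $ZZ$ and Drell--Yan production do not cancel, and must be suppressed by the cuts or subtracted. We have not calculated QED corrections or simulated a detector.

\section{Conclusions}

We have shown how all three leptonic BRs of a neutrinophilic charged scalar can be obtained from final states with electrons and muons. The previously proposed ratio $B_e/B_\mu$ leaves a degeneracy between $m_0$ and $\theta_{23}$. When it is measured by counting leptons it also acquires a production-dependent bias from $\tau$ decays, which can imitate $m_0=15\,\meV$ when the lightest neutrino is massless.

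The sum rule in eq.~\eqref{eq:sum} removes both limitations. The mass of $H^\pm$, its production spectrum and the $W$ backgrounds drop out, and the standard cuts on $p_T$, $m_{\ell\ell}$ and $M_{T2}$ are allowed. Two suitably chosen signal regions determine the BRs uniquely for every finite $m_0$ and for either ordering. Equations~\eqref{eq:lin}--\eqref{eq:s23} then give the ordering, $m_0$ and $\sin^2\theta_{23}$, with the unknown phase $\delta$ affecting only the last, by about $0.002$ at most.

\end{document}
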